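\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\par\medskip\noindent\underline{\it #1}\par\nopagebreak\smallskip\noindent}
\newcommand{\hg}{\hat g}
\newcommand{\hbx}{\hat\Box}
\newcommand{\pa}{\partial}

\begin{document}

\begin{center}
{\LARGE\bf Standard Cosmology from Ghost-Free Sigma-Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when five-dimensional gravity with a sigma-model and a bulk fluid reduces exactly to four-dimensional general relativity on a separable warped metric with a dynamical fifth radius. The logarithm of the radius must be an affine function on the four-dimensional target space. The warp factor, the potential and the equation of state are then arbitrary. We give the bulk model in closed form, with a necessary and sufficient condition for the absence of ghosts. Two correctly-signed scalars yield $H^2\propto\rho$ with a rolling radius for every $-1<w<1$, on both the Randall--Sundrum and the self-tuning warp factors. The radius can also be stabilised with exact back-reaction, and we prove a criterion for the resulting flat vacuum to be free of tachyons.
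\end{abstract}

\section{Introduction}

In the Randall--Sundrum (RS) scenario \cite{rs} the observed universe is a three-brane in a warped five-dimensional spacetime. A basic test of any such model is whether the Friedmann equation survives. Bin\'etruy, Deffayet and Langlois \cite{bdl} found that brane matter contributes quadratically to $H^2$. Kanti {\it et al.}\ \cite{kkop} restored the linear law with a pressure along the fifth dimension, and Cs\'aki {\it et al.}\ \cite{cgrt} recovered it perturbatively once the radius is stabilised \cite{gw}. Kennedy and Prodanov \cite{kp} coupled gravity to a bulk fluid and two scalars, one of them a ghost. They found exact solutions with $H^2\propto\rho$ and a rolling radius, on warp factors that include those of RS and of Kachru, Schulz and Silverstein \cite{kss}, but only for a stiff fluid. They later allowed other equations of state by taking the radius to be static \cite{kp2}. Local conditions on bulk matter in a warped product have recently been studied in \cite{alencar}.

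Exact reductions that keep a dynamical radius were obtained by Lehners and Stelle \cite{ls}, with no potential, and by Kobayashi and Tanaka \cite{kt}, with a sum of two exponentials whose slopes are fixed by the kinetic term. Toyozato, Bamba and Nojiri \cite{tbn} showed that a prescribed cosmological metric solves a suitable two-scalar model, in which time and the fifth coordinate serve as the scalars. Each of their models is fitted to one history, and its stability was left open.

In this letter we ask which four-dimensional theories of gravity, scalars and conserved matter can be lifted {\it as a whole} to a warped sigma-model with a dynamical radius. For the separable metric of \cite{kp} we answer this completely, and we also decide when the lift can be free of ghosts. No symmetry is imposed on the four-dimensional fields. The model of \cite{kp} and the single-scalar reductions of \cite{ls,kt} are special cases. As applications we remove both the ghost and the restriction to a stiff fluid from the result of \cite{kp}. We also obtain ghost-free models with a stabilised radius, in which the four-dimensional equations hold exactly for arbitrarily large excursions of the radius.

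We borrow from \cite{tbn} the use of the fifth coordinate as a scalar field, and the four-dimensional cosmologies that we lift are well known. To our knowledge the classification, the ghost criterion and the stability criterion are new, as are the five-dimensional solutions with a potential and a fluid that follow from them.

\section{The Model}

We adopt the normalisation of \cite{kp} and set $\kappa=1$:
\begin{equation}
S=\int d^4x\,dr\sqrt{-g}\Big(R-\tfrac12G_{ij}\,\pa_M\phi^i\pa^M\phi^j-U\Big)-\sum_{\rm branes}\int d^4x\sqrt{-g^{(4)}}\,V .
\end{equation}
The number of scalars and the functions $G_{ij}(\phi)$, $U(\phi)$ and $V(\phi)$ are left open. For the moment, so are the signature and rank of $G$. The coordinate $r$ ranges over $I=\mathbb R$, $[0,\infty)$ or $[0,L]$. Each end point carries a brane, across which the spacetime is reflected with all scalars even. With a bulk fluid $\tilde T_{MN}$ of trace $\tilde T$, the bulk equations are
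\begin{gather}
R_{MN}=\tfrac12G_{ij}\,\pa_M\phi^i\pa_N\phi^j+\tfrac13Ug_{MN}+\tilde T_{MN}-\tfrac13\tilde Tg_{MN},\label{ein}\\
\nabla^M(G_{ij}\,\pa_M\phi^j)-\tfrac12\pa_iG_{jk}\,\pa_M\phi^j\pa^M\phi^k=\pa_iU .\label{sca}
\end{gather}

We take the metric
\begin{equation}
ds^2=e^{-A(r)-\sigma(x)}\,\hg_{\mu\nu}(x)\,dx^\mu dx^\nu+e^{2\sigma(x)}dr^2,\label{metric}
\end{equation}
with $A$ non-constant and $A(0)=0$. The metric of \cite{kp} is the case in which $e^{-\sigma}\hg$ is flat Robertson--Walker and $f=e^{2\sigma}$ depends on time alone. Hats refer to $\hg$ and primes denote $r$-derivatives. The Ricci tensor is
\begin{align}
R_{\mu\nu}&=\hat R_{\mu\nu}-\tfrac32\pa_\mu\sigma\pa_\nu\sigma+\tfrac12\big[\hbx\sigma+e^{-A-3\sigma}(A''-2A'^2)\big]\hg_{\mu\nu},\nonumber\\
R_{\mu r}&=-\tfrac32A'\pa_\mu\sigma,\qquad R_{rr}=-e^{A+3\sigma}\hbx\sigma+2A''-A'^2 .\label{ricci}
\end{align}
The delta-function terms of the field equations give the jump conditions
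\begin{equation}
V=\pm6A'e^{-\sigma},\qquad \pa_iV=\pm2e^{-\sigma}G_{ij}\,\pa_r\phi^j,\label{jump}
\end{equation}
with the upper sign at $r=0$ and the lower sign at $r=L$.

The four-dimensional theory to be reproduced has scalars $\psi^a$ on a connected target space $N$, with non-degenerate metric $h_{ab}$ and potential $W$. It also has conserved matter $\hat T_{\mu\nu}$ of trace $\hat T$. Its equations are
\begin{gather}
\hat R_{\mu\nu}=\tfrac12h_{ab}\,\pa_\mu\psi^a\pa_\nu\psi^b+\tfrac12W\hg_{\mu\nu}+\hat T_{\mu\nu}-\tfrac12\hat T\hg_{\mu\nu},\nonumber\\
\hbx\psi^a+\Gamma^a_{bc}\,\pa\psi^b\!\cdot\pa\psi^c=h^{ab}\pa_bW .\label{four}
\end{gather}
The radius is dynamical in the sense that $\sigma=\sigma(\psi)$ is a non-constant function on $N$. Writing $\sigma_a=\pa_a\sigma$, we have
\begin{equation}
\hbx\sigma=D+(\nabla_a\nabla_b\sigma)\,\pa\psi^a\!\cdot\pa\psi^b,\qquad D\equiv h^{ab}\sigma_a\pa_bW .\label{box}
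\end{equation}

For the bulk matter we put
\begin{equation}
\phi^i=\Phi^i(\psi(x),r),\quad \tilde T_{\mu\nu}=\hat T_{\mu\nu}(x),\quad \tilde T_{\mu r}=0,\quad \tilde T^r{}_r=P=e^{A+\sigma}\hat P(x),\label{ansatz}
\end{equation}
where $\Phi$ is any smooth map from $N\times I$ to the bulk target space. For a perfect fluid this gives $\tilde T^M{}_N={\rm diag}(-\rho,p,p,p,P)$ with $\rho=e^{A+\sigma}\hat\rho$, which is the separable form used in \cite{kp}. We call the bulk model a {\it lift} of (\ref{four}) if (\ref{metric}) and (\ref{ansatz}), with a suitable $\hat P$, turn every solution of (\ref{four}) into a five-dimensional solution.

Equations (\ref{ein}) and (\ref{sca}) imply that $\tilde T_{MN}$ is conserved. The $r$-component of this condition is $P'-2A'P+\frac12A'\tilde T^\mu{}_\mu=0$. Since $P'=A'P$, it gives
\begin{equation}
2\hat P=\hat T,\label{P}
\end{equation}
the relation met in \cite{kkop,kp,kp2}. The fluid terms in (\ref{ein}) then vanish in the $rr$-component and equal those of (\ref{four}) in the $\mu\nu$-components.

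Let $\chi$ be the coordinate on the factor $I$ of $N\times I$, and let $G_{ab}$, $G_{a\chi}$, $G_{\chi\chi}$ and $U$ denote pull-backs by $\Phi$. In target-space expressions $A$ means $A(\chi)$. By (\ref{ricci}) and (\ref{four}), Einstein's equations become
\begin{align}
&(G_{ab}-h_{ab}+3\sigma_a\sigma_b)\,\pa_\mu\psi^a\pa_\nu\psi^b\nonumber\\
&\qquad=\big[W+\hbx\sigma+e^{-A-3\sigma}(A''-2A'^2)-\tfrac23e^{-A-\sigma}U\big]\hg_{\mu\nu},\label{e1}\\
&(G_{a\chi}+3A'\sigma_a)\,\pa_\mu\psi^a=0,\label{e2}\\
&G_{\chi\chi}=4A''-2A'^2-2e^{A+3\sigma}\hbx\sigma-\tfrac23e^{2\sigma}U .\label{e3}
\end{align}

\section{The Solutions}

\head{The Sigma-Model}
Suppose that a lift exists, and apply it to the flat Robertson--Walker solutions of (\ref{four}). At a given instant $\psi^a$ and $\dot\psi^a$ may be chosen freely, because the Friedmann constraint can be solved by taking $\hat\rho$ large enough. The left side of (\ref{e1}) has only a time-time component, so both sides must vanish. The left side fixes $G_{ab}$. The right side expresses $U$ in terms of $\hbx\sigma$. As $U$ cannot depend on $\dot\psi^a$, (\ref{box}) forces $\sigma$ to be affine:
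\begin{equation}
\nabla_a\nabla_b\sigma=0 .\label{affine}
\end{equation}
Hence $\hbx\sigma=D$, and (\ref{e1})--(\ref{e3}) give
\begin{align}
G&=h-3\,d\sigma^2-6A'\,d\sigma\,d\chi+\big[3A''-e^{A+3\sigma}(W+3D)\big]d\chi^2,\label{G}\\
U&=\tfrac32e^{A+\sigma}(W+D)+\tfrac32e^{-2\sigma}(A''-2A'^2).\label{U}
\end{align}

Conversely, assume (\ref{affine}). Take $N\times I$ itself as the bulk target space, with (\ref{G}) and (\ref{U}), and set $\phi=(\psi(x),r)$ and $\hat P=\hat T/2$. Equations (\ref{e1})--(\ref{e3}) then hold for every solution of (\ref{four}), homogeneous or not.

It remains to check (\ref{sca}), which we multiply by $\sqrt{-g}/\sqrt{-\hg}=e^{-2A-\sigma}$. In the $a$-component, the $x$-derivative terms are linear in $G_{ab}=h_{ab}-3\sigma_a\sigma_b$, and they give $e^{-A}(\pa_aW-3\sigma_a\hbx\sigma)$. The left sides of the $a$- and $\chi$-components are therefore
\begin{align*}
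&e^{-A}(\pa_aW-3\sigma_aD)-3\sigma_ae^{-2A-3\sigma}(A''-2A'^2)+\tfrac12e^{-A}(3\sigma_a+\pa_a)(W+3D)\\
&\qquad=\tfrac32e^{-A}(\sigma_a+\pa_a)(W+D)-3\sigma_ae^{-2A-3\sigma}(A''-2A'^2),\\[4pt]
&-3A'e^{-A}D+e^{-2A-3\sigma}\big(\tfrac12\pa_\chi G_{\chi\chi}-2A'G_{\chi\chi}\big)\\
&\qquad=\tfrac32A'e^{-A}(W+D)+\tfrac32e^{-2A-3\sigma}(A'''-4A'A'').
\end{align*}
By (\ref{U}) these equal $e^{-2A-\sigma}\pa_aU$ and $e^{-2A-\sigma}\pa_\chi U$, as required. The jump conditions (\ref{jump}) at an end point $r_b$ are solved by
\begin{equation}
V=\pm2e^{-\sigma}\big[3A'(r_b)+(\chi-r_b)\,G_{\chi\chi}(\psi,r_b)\big]+O\big((\chi-r_b)^2\big),\label{V}
\end{equation}
in which the higher terms are arbitrary. We have proved the following.

\medskip\noindent
{\bf (I)} {\it The theory (\ref{four}) has a lift if and only if $\sigma$ is affine. In that case it has one for every warp factor, every $W$ and every conserved source. The pull-backs of $G$, $U$ and $V$ in any lift are given by (\ref{G}), (\ref{U}) and (\ref{V}).}

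\medskip
The four-dimensional Planck mass squared is proportional to $\int_Ie^{-A}dr$. It is finite on a compact interval and for the RS2 warp factor.

\head{The Warp Factor}
We call a lift ghost-free if its target metric is positive definite. Its pull-back (\ref{G}) is then positive semi-definite. Thus $h\ge3\,d\sigma^2$, and $h$, being non-degenerate, is positive definite. By (\ref{affine}) the gradient of $\sigma$ is parallel, so locally
\begin{equation}
h=K\,d\sigma^2+h_\perp,\qquad D=K^{-1}\pa_\sigma W,
\end{equation}
where $K=|\nabla\sigma|^{-2}\ge3$ is constant and $h_\perp$ is independent of $\sigma$. The value $K=3$ is excluded, since it gives $G_{\sigma\sigma}=0$ while $G_{\sigma\chi}=-3A'$ is somewhere non-zero. Define
\begin{equation}
J=K-3,\qquad \Delta=A''-\frac{3A'^2}{J},\qquad Q=e^{3\sigma}\Big(W+\frac3K\,\pa_\sigma W\Big).
\end{equation}
Completing the square in (\ref{G}) gives
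\begin{equation}
G=h_\perp+J\Big(d\sigma-\frac3J\,dA\Big)^2+\big(3\Delta-e^AQ\big)\,d\chi^2 .\label{square}
\end{equation}
Semi-definiteness at any one value of $\chi$ shows that $Q$ is bounded above on $N$.

Conversely, suppose that $h>0$, $K>3$ and $Q$ is bounded above. Choose any $A$ with $\Delta>0$ on a compact interval. Replacing $A(r)$ by $A(\ell r)$ and $L$ by $L/\ell$ multiplies $\Delta$ by $\ell^2$ and leaves the range of $A$ unchanged. For large $\ell$ the metric (\ref{square}) is therefore positive definite.

\medskip\noindent
{\bf (II)} {\it A ghost-free lift exists if and only if $\sigma$ is affine, $h$ is positive definite, $K>3$ and $Q$ is bounded above. For positive $h$ and $K>3$, the lift on $N\times I$ with a given warp factor is ghost-free exactly when}
\begin{equation}
e^AQ<3\Delta\quad\mbox{\it on }N\times I.\label{ghost}
\end{equation}

Three cases with $N=\mathbb R$ connect this result to earlier work.

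\smallskip
{\bf 1.} Let $A''=2\epsilon A'^2$, so that
\begin{equation}
A=-\frac1{2\epsilon}\ln(1-4\epsilon kr),\qquad \Delta=\Big(2\epsilon-\frac3J\Big)A'^2 .\label{family}
\end{equation}
The self-tuning warp factor \cite{kss} has $\epsilon=1$, and $A\to2kr$ as $\epsilon\to0$. For $W=0$ the metric $G$ is constant in the coordinates $(\sigma,A)$ and $U$ is a single exponential. This is the model of \cite{kp}. In the notation used there, $\epsilon=b\cdot b$ and $J=\frac32\,a\cdot a/(a\cdot b)^2$, and the critical value $a\cdot a/(a\cdot b)^2=-2$ is $K=0$.

\smallskip
{\bf 2.} For the RS warp factor $A=2kr$ we have $3\Delta=-36k^2/J$. A ghost is unavoidable when $W=0$, but a potential with sufficiently negative $Q$ removes it.

\smallskip
{\bf 3.} If there is only one bulk scalar, (\ref{square}) has rank one, so $e^AQ=3\Delta$ identically. Then $Q$ is constant, and for $K\ne9$ this means $W=W_1e^{-3\sigma}+W_2e^{-K\sigma/3}$. These are the potentials of \cite{kt}. The case $K=4$, $W=0$ is the reduction of \cite{ls} without its pseudoscalar. It is the second bulk scalar that frees the potential.

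\head{The Cosmology}
Let $N=\mathbb R$, $\hg=-d\hat t^{\,2}+\hat a^2d{\bf x}^2$ and $p=w\rho$. Then (\ref{P}) gives $P=\frac12(3w-1)\rho$. With dots denoting $\hat t$-derivatives, (\ref{four}) reads
\begin{equation}
3\hat H^2=\hat\rho+\tfrac14K\dot\sigma^2+\tfrac12W,\qquad K(\ddot\sigma+3\hat H\dot\sigma)=-\pa_\sigma W,\label{frw}
\end{equation}
with $\hat\rho=\rho_0\,\hat a^{-3(1+w)}$. The proper time, scale factor, Hubble parameter and density at $r=0$ are
\begin{equation}
dt=e^{-\sigma/2}d\hat t,\quad a=e^{-\sigma/2}\hat a,\quad H=e^{\sigma/2}\big(\hat H-\tfrac12\dot\sigma\big),\quad\rho=e^\sigma\hat\rho .\label{brane}
\end{equation}
We take $-1<w<1$ and consider three kinds of potential.

\smallskip\noindent
\underline{(A) $W=0$}\\
Here $\hat a^3\dot\sigma=c$, which we take to be non-zero. For $y=\hat a^{-3(1-w)/2}$ the Friedmann equation becomes
\[
\Big(\frac{dy}{d\sigma}\Big)^2=\frac34(1-w)^2\Big(\frac{\rho_0}{c^2}+\frac K4y^2\Big).
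\]
For $K>0$ its solution is
\begin{equation}
y=\frac{2\sqrt{\rho_0}}{|c|\sqrt K}\,\sinh\Big(\frac{\sqrt{3K}}4\,(1-w)\,|\sigma-\sigma_\infty|\Big).
\end{equation}
For $K<0$ one replaces $K$ by $|K|$ and $\sinh$ by $\sin$. The constant $\rho_0>0$ is arbitrary. Thus the model of \cite{kp} already admits a fluid for every such $w$. The restriction to $w=1$ found there applies only to the power-law and exponential solutions that were considered. As $\hat a\to\infty$ the radius freezes and $H^2/\rho\to\frac13$.

\smallskip\noindent
\underline{(B) $W=W_0e^{-\lambda\sigma}$, with $W_0>0$ and $\lambda\ge3$}\\
Put $n=2/[3(1+w)]>\frac13$. Substitution shows that (\ref{frw}) is solved by
\begin{equation}
\hat a=\hat t^{\,n},\qquad e^{\lambda\sigma}=\frac{\lambda^2W_0\,\hat t^{\,2}}{2K(3n-1)},\qquad\hat\rho=\frac{3n(\lambda^2n-K)}{\lambda^2\,\hat t^{\,2}} .
\end{equation}
The density is positive when $\lambda^2n>K$. This is the four-dimensional scaling solution, which is then an attractor among flat Robertson--Walker solutions \cite{clw}. From (\ref{brane}) we obtain
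\begin{equation}
H^2=\frac{(\lambda n-1)^2}{3n(\lambda^2n-K)}\,\rho,\qquad a\propto t^{(\lambda n-1)/(\lambda-1)},\qquad f\propto t^{4/(\lambda-1)} .\label{conv}
\end{equation}
So $H^2\propto\rho$ holds exactly while the radius rolls for all time. Since $Q=(1-3\lambda/K)W_0e^{(3-\lambda)\sigma}$, condition (\ref{ghost}) can be met in two ways.

First, take any warp factor with $\Delta>0$, for instance (\ref{family}) with $\epsilon>0$ and $J>3/(2\epsilon)$. Take $\lambda\ge K/3$ large enough that $\lambda^2n>K$. Then $Q\le0$ and there is no ghost at any radius. As $\lambda\to\infty$, (\ref{conv}) tends to the standard laws $3H^2=\rho$ and $a\propto t^n$.

Second, take the RS2 warp factor $A=2kr$ on the half-line, with $k>0$ and $\lambda=3$. Choose
\begin{equation}
3<K<\min(9,\,9n),\qquad W_0>\frac{36k^2K}{(K-3)(9-K)} .\label{rs2}
\end{equation}
The range of $K$ is non-empty because $n>\frac13$. Now $Q$ is a negative constant, so (\ref{ghost}) is most restrictive at $\chi=0$, where it is the second inequality in (\ref{rs2}). By (\ref{square}) the target space is flat, with $G={\rm diag}(1,1)$ in the coordinates
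\[
\phi^1=\sqrt J\,\Big(\sigma-\frac{3A}J\Big),\qquad\phi^2=\int\big(3\Delta-e^AQ\big)^{1/2}d\chi .
\]
There is a single brane, with positive tension $12ke^{-\sigma}$. Any $K$ between $3$ and $\frac92$ serves for both dust and radiation.

\medskip\noindent
{\bf (III)} {\it For every $-1<w<1$, two correctly-signed scalars support solutions with positive density, a rolling radius and $H^2\propto\rho$. This holds on the RS2 warp factor and on every warp factor (\ref{family}) with $\epsilon>0$.}

\medskip\noindent
\underline{(C) $W$ has a non-degenerate minimum at $\sigma=0$}\\
Let $W(0)=2\Lambda>0$. Then $\sigma=0$ solves (\ref{frw}), and
\begin{equation}
3H^2=\rho+\Lambda
\end{equation}
holds exactly, also for a mixture of dust and radiation. In contrast to \cite{kp2}, the static radius is now selected by the dynamics. The energy $E=\frac14K\dot\sigma^2+\frac12W$ obeys $\dot E=-\frac32K\hat H\dot\sigma^2$, and an expanding solution near the minimum has $\hat H\ge\sqrt{\Lambda/3}$ and decreasing $\hat\rho$. It therefore stays near the minimum, and LaSalle's invariance principle gives $\sigma\to0$.

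Such models need no ghost. If $W=e^{-3\sigma}v(\sigma)$ with $v$ and $\pa_\sigma v$ bounded, then $Q=(1-9/K)v+3\pa_\sigma v/K$ is bounded and (II) applies for any $K>3$. This leaves $W$ arbitrary on any compact range of radii.

\head{Stability}
A minimum of $W$ does not by itself control the modes that the reduction discards. General results for several bulk scalars exist for superpotential models without thin branes \cite{ag}. Here we compute the quadratic action directly, adapting the method of \cite{malda} to slices of constant $r$.

Consider the lift on $N\times[0,L]$ with $h>0$, $K>3$, $A'>0$ and no fluid. Let $W$ vanish at a minimum $\psi_0$ with positive definite Hessian $W_{ab}$. Set $\sigma(\psi_0)=0$ and $M^2=W_{\sigma\sigma}/K$. We perturb the flat solution $\psi=\psi_0$, $\hg=\eta$. As is customary \cite{gw,dfgk}, we let the free quadratic term in (\ref{V}) be infinitely stiff, so that $\chi$ is fixed on the branes. We shall show:

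\medskip\noindent
{\bf (IV)} {\it If}
\begin{equation}
K\Delta>3M^2e^A\quad\mbox{\it on }[0,L],\label{stab}
\end{equation}
{\it then every five-dimensional linear mode with non-zero $m^2=-p^\mu p_\mu$ has real positive $m^2$. In particular, no mode grows exponentially.}

\medskip
Tensor modes obey $-(e^{-2A}F')'=m^2e^{-A}F$ with $F'=0$ at both ends, so they have $m^2\ge0$. A transverse vector mode can be gauged into $g_{\mu r}$, where the $\mu r$-equation sets it to zero when $m^2\neq0$.

For scalar modes we use the two coordinate freedoms to set $\chi=r$, which does not move the branes, and to write
\[
ds^2=e^{-A+2\zeta}\eta_{\mu\nu}(dx^\mu+\pa^\mu B\,dr)(dx^\nu+\pa^\nu B\,dr)+e^{2\sigma+2\alpha}dr^2 .
\]
Now $\zeta$, $\alpha$, $B$ and $\delta\psi=(\sigma,\psi_\perp)$ depend on both $x$ and $r$. Up to a total $x$-derivative, $B$ enters the quadratic action linearly. It imposes the linearised $\mu r$-equation $6\zeta'+3A'(\sigma+\alpha)+G_{\sigma\chi}\sigma=0$, that is,
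\begin{equation}
2\zeta'+A'\alpha=0 .\label{con}
\end{equation}
The rest of the Lagrangian on $[0,L]$, with the Gibbons--Hawking terms included, is $\mathcal L_x+\mathcal L_r$. Writing $s=4\zeta-\sigma$,
\begin{align*}
\mathcal L_x={}&e^{-A+2\zeta+\sigma+\alpha}\big[6(\pa\zeta)^2+6\,\pa\zeta\cdot\pa(\sigma+\alpha)-\tfrac12G_{ab}\,\pa\psi^a\!\cdot\pa\psi^b\big],\\
\mathcal L_r={}&e^{-2A+s-\alpha}\big[12(\zeta'-\tfrac12A')^2-\tfrac12G_{ab}\psi'^a\psi'^b+3A'\sigma'-\tfrac12G_{\chi\chi}\big]\\
&-e^{-2A+s+\alpha+2\sigma}U+\big(3A'e^{-2A+s}\big)' .
\end{align*}
The last term is the contribution of the two brane potentials. Inserting (\ref{G}) and (\ref{U}) gives
\begin{align*}
\mathcal L_r={}&e^{-2A+s}\Big[(6A'^2-3A'')(\cosh\alpha-1)+3A's'(1-e^{-\alpha})\\
&\qquad\qquad+e^{-\alpha}\big(12\zeta'^2-\tfrac12G_{ab}\psi'^a\psi'^b\big)\Big]\\
&-e^{-A+4\zeta+2\sigma}\big[W\cosh\alpha+(2W+3D)\sinh\alpha\big].
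\end{align*}
To second order this is
\begin{align*}
\mathcal L_r={}&e^{-2A}\big[3(2\zeta'+A'\alpha)^2-\tfrac32A''\alpha^2-3A'\alpha\sigma'-\tfrac12J\sigma'^2-\tfrac12|\psi_\perp'|^2\big]\\
&-e^{-A}(W+3\alpha D).
\end{align*}
The first square vanishes by (\ref{con}). In $\mathcal L_x$, (\ref{con}) turns the term $6e^{-A}\pa\zeta\cdot\pa\alpha$ into $-6(e^{-A}/A')[(\pa\zeta)^2]'$, which we integrate by parts. With $u=(\zeta,\delta\psi)$, the quadratic action becomes $-\frac12\int d^4x\,[\mathcal T(\pa_\mu u,\pa^\mu u)+\mathcal P(u,u)]$, where
\begin{align}
\mathcal T(u,u)={}&\int_0^L\!e^{-A}\Big[J\Big(\sigma-\frac{6\zeta}J\Big)^2+\frac{12\Delta}{A'^2}\,\zeta^2+|\psi_\perp|^2\Big]dr+\Big[\frac{12e^{-A}}{A'}\,\zeta^2\Big]_0^L,\\
\mathcal P(u,u)={}&\int_0^L\!e^{-2A}\Big[J\Big(\sigma'+\frac{3A'\alpha}J\Big)^2+|\psi_\perp'|^2+e^AW_{ab}Y^aY^b\nonumber\\
&\qquad\qquad+\frac3K\big(K\Delta-3M^2e^A\big)\alpha^2\Big]dr .
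\end{align}
Here $\alpha=-2\zeta'/A'$ and $Y^a=\delta\psi^a+3\alpha\,h^{ab}\sigma_b$.

Extend $\mathcal T$ and $\mathcal P$ to Hermitian forms. A mode $u(r)e^{ip\cdot x}$ satisfies $m^2\mathcal T(v,u)=\mathcal P(v,u)$ for all $v$. Let $e$ be the profile $\zeta=1$, $\delta\psi=0$. By (\ref{stab}), $\mathcal P$ is non-negative and vanishes only on multiples of $e$. The form $\mathcal T$ is positive on non-zero profiles with $\zeta(0)=0$, while $\mathcal T(e,e)=-12\int_0^Le^{-A}dr<0$.

If $m^2\ne0$, the choice $v=e$ gives $\mathcal T(e,u)=0$. So $u$ is not a multiple of $e$, and $\mathcal P(u,u)>0$. For $u_0=u-\zeta(0)e$ we then have
\[
0<\mathcal T(u_0,u_0)=\mathcal T(u,u)+|\zeta(0)|^2\,\mathcal T(e,e).
\]
Thus $\mathcal T(u,u)>0$, so the mode has positive kinetic energy, and $m^2=\mathcal P(u,u)/\mathcal T(u,u)>0$. This proves (IV).

As a check, for $N=\mathbb R$ the profile $\sigma=1$, $\zeta=-\frac12$ solves the mode equation with $m^2=M^2$, as (I) requires. As an example, take (\ref{family}) with $k>0$, $0<4\epsilon kL<1$ and $J=3/\epsilon$. Then $K\Delta=3(1+\epsilon)A'^2>12k^2$, so (\ref{stab}) holds for all $M\le2ke^{-A(L)/2}$. For small $\epsilon$ this geometry is arbitrarily close to RS1.

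\head{The Euclidean Case}
The verification that (\ref{G})--(\ref{V}) give a lift did not use the signature of $\hg$. Every Riemannian solution of (\ref{four}) therefore lifts to a solution in $5+0$ dimensions, with the same target metric and potentials.

\section{Discussion}

The bound on $Q$ constrains the potential at large radius. We have
\[
\pa_\sigma\big(e^{K\sigma/3}W\big)=\tfrac13K\,e^{(K/3-3)\sigma}Q ,
\]
so a ghost-free lift requires $\limsup_{\sigma\to\infty}W\le0$. A de~Sitter minimum can then only be a local one, in agreement with the argument of Giddings \cite{gid}.

The matter in our solutions fills the bulk, as it does in \cite{kp}, and its fifth pressure must obey (\ref{P}). For $-\frac13\le w\le1$ this is compatible with the dominant energy condition. One can avoid postulating a fluid by describing the matter with further scalars $\psi_\perp$. The term $e^AQ\,d\chi^2$ in (\ref{square}) then supplies the required stress along the fifth dimension from an action.

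On the half-line the density grows like $e^A$ and diverges as $r\to\infty$. The ghost-free RS2 solution is also a high-energy one, since (\ref{rs2}) implies $fH^2=W_0(3n-1)/(2K)>2(3n-1)k^2$. The solutions with $\Delta>0$ have no such restriction on $H$, and on a compact interval they are regular wherever the four-dimensional solution is. The price is that $A''>0$, so by (\ref{jump}) one brane has negative tension, as the sum rules of \cite{gkl} would suggest.

The classification applies to the separable metric (\ref{metric}) and to bulk fields that are scalars or a fluid. Form fields can evade (\ref{affine}). This is how the target $SL(2,\mathbb R)/U(1)$, which has no non-constant affine function, arises in \cite{ls}. Our stability result concerns the flat vacuum, and we have not treated $r$-dependent perturbations of the expanding solutions.

Finally, exactness requires the relations (\ref{G})--(\ref{V}) among $G$, $U$ and $V$, and we know of no symmetry that enforces them for general $W$. Whether any member with a stabilised radius occurs in five-dimensional supergravity remains open.

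\end{document}
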